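\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Area}{Area}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conditions}[thm]{Periodicity Conditions}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\title{Rigidity and Finiteness of Minimal Tori in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

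\begin{document}

\begin{abstract}
We give upper bounds for the space of minimally immersed 2-tori in $S^3$.
\begin{enumerate}
\item Only countably many conformal classes of tori admit a minimal immersion into $S^3$. The same holds for each fixed value of the mean curvature.
\item For every $A>0$, the minimal tori of area at most $A$ have only finitely many spectral curves, conformal classes and areas.
\end{enumerate}
The first statement answers a question of Carberry. Both rest on a proof that the \textbf{periodicity conditions} on a spectral curve have only isolated solutions, in every genus.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We show that minimal tori in $S^3$, although plentiful, realise only countably many conformal structures, and only finitely many below any given area. Immersions are unbranched throughout, but need not be embeddings.

By work of Hitchin \cite{Hit} and Bobenko \cite{Bob}, a torus of constant mean curvature $H$ in $S^3$ has a hyperelliptic spectral curve. Its normalisation lies in a real $2g$-dimensional space $\cH^g$, where $g$ is the genus. The curves which come from tori are those at which a real analytic \textbf{period map} $\phi$, from $\cH^g$ to a Grassmannian of the same dimension, takes a rational value.

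Extending work of Ercolani, Kn\"orrer and Trubowitz \cite{EKT}, Carberry \cite{Car} produced at least countably many spectral curves of minimal tori in each genus. Carberry and Schmidt \cite{CS} then proved that $d\phi$ is invertible on an open dense set, so that for each $H$ the spectral curves of tori are dense in $\cH^g$. The case $g\le1$ is analysed completely in \cite{KSS}, and the local deformation theory is developed in \cite{CO,HOS}. These results allow a curve of solutions, with varying conformal type, to lie inside the set where $d\phi$ is singular. Thus they do not decide whether the tori admitting minimal immersions are countable in number, which is asked in \cite[\S1, questions 1 and 3]{Car}. We prove that there is no such curve.

\begin{thm*}[\textbf{\ref{thm:rigid}}]
For every $H\in\R$ and $g\geq1$ the fibres of $\phi$ are discrete. In particular only countably many curves in $\cH^g$ are spectral curves of tori of mean curvature $H$.
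\end{thm*}

\begin{cor*}[\textbf{\ref{cor:count}}]
For each $H$, the conformal classes of tori which admit a conformal immersion into $S^3$ of constant mean curvature $H$ form a countable set.
\end{cor*}

By contrast, every compact Riemann surface has a conformal minimal immersion into $S^4$ \cite{Bry}. For minimal tori we can replace countability by finiteness.

\begin{thm*}[\textbf{\ref{thm:finite}}]
For every $A>0$, the minimal immersions of tori into $S^3$ of area at most $A$ have only finitely many spectral curves, conformal classes and areas.
\end{thm*}

Our method is to take the Zariski closure of a hypothetical curve in a fibre of $\phi$. The Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} (see also \cite{BT}) describes this closure in terms of its monodromy group. Hodge theory then forces it to contain certain explicit lines, along which the curve is fixed and only the differentials move. A computation with polynomials shows that it cannot contain them.

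The infinitesimal analysis that we start from is the Whitham deformation theory of \cite{GS}, in the form given in \cite{CS}. In particular the degeneracy condition $\xi_b(a)=0$ below is due to Carberry and Schmidt. For Theorem~\ref{thm:finite} we bound the periods in terms of the area, and then use o-minimality to pass from countable to finite. The idea of exploiting the o-minimality of periods is taken from Hodge theory \cite{BKT}.

Some questions remain open.
\begin{enumerate}
\item Which conformal classes occur? We do not exhibit a specific torus with no minimal immersion.
\item How does the number of spectral curves grow with $A$? Our proof gives no explicit bound.
\end{enumerate}

Section 2 recalls the spectral curve correspondence, section 3 states the results, and section 4 contains the proofs.

\section{Background: Spectral Curves and Their Periods}

Write $H=\cot\vartheta$ with $0<\vartheta<\pi$, and put
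\[
\la_1=1,\qquad \la_2=e^{2i\vartheta},\qquad Q=(\la-\la_1)(\la-\la_2).
\]
For minimal tori $\la_2=-1$. Let $\cP_n$ be the space of complex polynomials of degree at most $n$. For $h\in\cP_n$ we write $h(\infty)$ for the coefficient of $\la^n$, and count $\infty$ as a root if $h(\infty)=0$. We call $h$ \emph{real} if $\la^n\overline{h(1/\bar\la)}=h(\la)$. Set
\begin{align*}
\mathcal A&=\{a\in\cP_{2g}: a(1)=1,\ \la aQ\text{ has $2g+3$ distinct roots in }\C\},\\
\cH^g&=\{a\in\mathcal A: a\text{ is real and }\la^{-g}a(\la)>0\text{ for }|\la|=1\}.
\end{align*}

For $a\in\mathcal A$ let $\Sigma=\Sigma_a$ be the compact curve $y^2=\la a(\la)$. Let $\sigma$ be its hyperelliptic involution, $P_0,P_\infty$ its points over $0,\infty$, and $D$ the set of four points over $\la_1,\la_2$. Each $h\in\cP_{g+1}$ defines a differential without residues
\[
\Theta_h=\frac{h(\la)\,d\la}{\la y},
\]
and hence, by integration, a class $[\Theta_h]\in H^1(\Sigma,D;\C)$. The holomorphic differentials are the $\Theta_{\la\eta}$ with $\eta\in\cP_{g-1}$. If $[\Theta_h]=0$ then $\Theta_h=d(c/y)$ with $c\in\cP_{g+1}$ divisible by $aQ$, and so $h=0$.

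For $a\in\cH^g$ the real structure $\rho(\la,y)=(1/\bar\la,\bar y/\bar\la^{g+1})$ fixes the points over the unit circle, and $\rho^*\Theta_h=-\overline{\Theta_h}$ for real $h$. Let $\cB_a$ be the space of real $h$ for which $\Theta_h$ has imaginary periods. It depends analytically on $a$, and $h\mapsto h(0)$ is an $\R$-linear isomorphism $\cB_a\to\C$.

For $h\in\cB_a$, the $\sigma$-odd primitive of $\Re\Theta_h$ is also $\rho$-odd, so it vanishes over the unit circle. Hence $[\Theta_h]/2\pi i$ lies in the subspace of $H^1(\Sigma,D;\R)$ on which $\sigma=-1$ and $\rho=1$. This subspace is rational and has dimension $g+2$. On a simply connected open subset of $\cH^g$, a flat integral basis therefore defines the real analytic \textbf{period map}
\[
\phi: a\longmapsto\{[\Theta_h]/2\pi i: h\in\cB_a\}\in\mathrm{Gr}(2,\R^{g+2}).
\]

\begin{conditions}\label{periodicity}
A pair $(a,b)$, with $a\in\cH^g$ and $b=(b_1,b_2)$ a basis of $\cB_a$, is \emph{periodic} if $[\Theta_{b_1}],[\Theta_{b_2}]\in H^1(\Sigma,D;2\pi i\Z)$. Such a $b$ exists if and only if the plane $\phi(a)$ is rational.
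\end{conditions}

\begin{thm}[\cite{Hit,Bob}; see also \cite{CS}]\label{thm:corr}
Let $f:\C/(\Z+\tau\Z)\to S^3$ be a conformal immersion of constant mean curvature $H$. The normalisation of its spectral curve is $\Sigma_a$ for some $g\geq0$ and $a\in\cH^g$. The eigenvalues $\mu_1,\mu_2$ of the holonomies around $1$ and $\tau$ of the associated flat connections $\nabla_\la$ are holomorphic functions on $\Sigma_a-\{P_0,P_\infty\}$. With a suitable choice of signs they equal $1$ on $D$. They satisfy $\sigma^*\mu_k=\mu_k^{-1}$ and $d\log\mu_k=\Theta_{b_k}$, where $(a,b)$ is periodic and $\tau=b_2(0)/b_1(0)$. Conversely, every periodic pair arises in this way.
\end{thm}

Passing to the normalisation means that tori with singular spectral curves are included. For minimal tori we need four further facts. The first three are from \cite{Hit} and the last is from \cite{FLPP}.
\begin{enumerate}
\item[(M1)] For $|\la|=1$ the connection $\nabla_\la$ is unitary, and differs from the trivial connection $\nabla_1$ by a form bounded by a universal multiple of $|df|$.
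\item[(M2)] $\Area(f)$ is a universal positive multiple of $|\Res_{P_0}\log\mu_1\,d\log\mu_2|$.
\item[(M3)] The $\mu_k$ are holomorphic over $\C^*$ on the possibly singular spectral curve $\tilde y^2=\tilde a(\la)$. The roots of $\tilde a$ are symmetric under $\la\mapsto1/\bar\la$, and $0$ is a simple root.
\item[(M4)] $\Area(f)\geq\pi g^2/4$.
\end{enumerate}

\section{Statement of Results}

\begin{thm}\label{thm:rigid}
For every $H\in\R$ and $g\geq1$ the fibres of $\phi$ are discrete. In particular only countably many curves in $\cH^g$ are spectral curves of tori of mean curvature $H$.
\end{thm}

The second assertion follows from the first, since there are countably many rational planes and $\cH^g$ is covered by countably many domains of $\phi$. As $\cH^0$ is a point, the set of periodic pairs is countable for every $g\geq0$. The constant rank theorem also shows that $\phi$ is a local diffeomorphism on a dense open set, which recovers the density theorem of \cite{CS}.

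\begin{corollary}\label{cor:count}
For each $H$, the conformal classes of tori which admit a conformal immersion into $S^3$ of constant mean curvature $H$ form a countable set. The conformal class is constant along any $C^1$-continuous path of immersed tori of mean curvature $H$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:corr} the conformal class is determined by a periodic pair. A continuous path in a countable subset of Teichm\"uller space is constant.
\end{proof}

This is sharp, because the finite covers of a single homogeneous torus already give a dense set of conformal classes.

\begin{thm}\label{thm:finite}
For every $A>0$, the minimal immersions of tori into $S^3$ of area at most $A$ have only finitely many spectral curves, conformal classes and areas.
\end{thm}

Singular spectral curves are counted here as well. Thus the minimal tori of area at most $A$ make up finitely many of Hitchin's isospectral families, and the areas of minimal tori have no accumulation point in $\R$.

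To prove Theorem~\ref{thm:rigid}, we suppose that a fibre of $\phi$ contains an arc. Lemma~\ref{lem:real} uses the real structure to show that the arc avoids certain degenerate loci. Lemma~\ref{lem:hodge} extracts from its Zariski closure a configuration of polynomials, and Lemma~\ref{lem:none} shows that no such configuration exists.

\section{Proofs}

For $u,v\in\C^2$ we write $[u,v]=u_1v_2-u_2v_1$. A pair of polynomials in $\cP_n$ is \emph{coprime} if it has no common root in $\C\cup\{\infty\}$. We abbreviate $a_0=a(0)$ and $a_\infty=a(\infty)$. Until section~\ref{sec:area} we assume that $g\geq1$.

\subsection{Deformations Which Preserve the Periods}

We first recall the classical Bezout identity.

\begin{lem}\label{lem:bez}
Let $p\in\cP_n^2$ be coprime, $n\geq1$. Then $p_1\cP_{n-2}+p_2\cP_{n-2}$ is a hyperplane in $\cP_{2n-2}$. It is the kernel of a functional $\xi_p$ which satisfies
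\begin{equation}\label{eq:bez}
\xi_p\Bigl(\eta(\la)\,\frac{[p(\la),p(\mu)]}{\la-\mu}\Bigr)=\eta(\mu)\qquad(\eta\in\cP_{n-1},\ \mu\in\C).
\end{equation}
If $n\geq2$ and $h\in\cP_n$, then $\xi_p(h\cP_{n-2})=0$ if and only if $h\in\mathrm{span}(p_1,p_2)$.
\end{lem}

\begin{proof}
The sum is direct by coprimality, so it is a hyperplane. After a change of basis in $SL(2,\C)$, $p_1$ has $n$ simple finite roots $z$. Put $\xi_p(h)=\sum_z h(z)/(p_1'(z)p_2(z))$. This vanishes on the hyperplane by the residue theorem, and \eqref{eq:bez} is the Lagrange interpolation formula. By \eqref{eq:bez} the pairing $\xi_p(\eta\eta')$ on $\cP_{n-1}$ is nondegenerate. So the pairing of $\cP_n$ with $\cP_{n-2}$ has rank $n-1$, and its kernel in $\cP_n$ has dimension two.
\end{proof}

We identify a functional $\xi$ on $\cP_{2g-2}$ with the symmetric form $\xi(\eta\eta')$ on $\cP_{g-1}$. For coprime $b\in\cP_{g+1}^2$ and $R\in\cP_2$, let $R\xi_b$ be the functional $h\mapsto\xi_b(Rh)$ on $\cP_{2g-2}$. By Lemma~\ref{lem:bez},
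\begin{equation}\label{eq:nondeg}
R\xi_b\text{ is nondegenerate if }R\neq0\text{ and }R\cP_{g-1}\cap\mathrm{span}(b_1,b_2)=0.
\end{equation}

Let $X=\mathcal A\times\cP_{g+1}^2$. In a local flat trivialisation of $H^1(\Sigma,D;\C)$ we have a holomorphic map
\[
\per(a,b)=([\Theta_{b_1}],[\Theta_{b_2}]).
\]
A tangent vector $(\dot a,\dot b)$ is \emph{isoperiodic} if it lies in $\ker d\per$. Dots denote derivatives at fixed $\la$. The \emph{Higgs field} of a tangent vector is the symmetric form
\[
\theta(\eta,\eta')=\int_\Sigma\Theta_{\la\eta}\wedge\dot\Theta_{\la\eta'}
\]
on $\cP_{g-1}$, where the integral denotes the cup product of cohomology classes. Finally put
\[
v_0=b(0),\qquad v_\infty=b(\infty),\qquad v_j=b(\la_j)\quad(j=1,2).
\]

\begin{lem}\label{lem:whitham}
Let $(\dot a,\dot b)$ be isoperiodic at $(a,b)\in X$. Then $\dot\Theta_{b_k}=d(c_k/y)$, where $c=Q\hat c$, $\hat c\in\cP_{g-1}^2$ and $[\hat c,b]=\beta a$ for some $\beta\in\C$. Moreover:
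\begin{enumerate}
\item $[\dot v_0,v_0]=-\frac12\beta\la_1\la_2a_0$, $\ [\dot v_\infty,v_\infty]=\frac12\beta a_\infty$ and $[\dot v_j,v_j]=\beta\la_jQ'(\la_j)a(\la_j)$.
\item If $\beta\neq0$ then $b$ is coprime.
\item If $b$ is coprime, the isoperiodic vectors form a space of dimension at most one. If one of them is non-zero, then $\xi_b(a)=0$ and its Higgs field is a non-zero multiple of $Q\xi_b$.
\end{enumerate}
\end{lem}

\begin{proof}
The differential $\dot\Theta_{b_k}$ is exact and $\sigma$-odd, with at most double poles at the branch points. So it equals $d(c_k/y)$ with $c_k\in\cP_{g+1}$. Its relative periods vanish, so $Q$ divides $c_k$. Explicitly,
\begin{equation}\label{eq:whitham}
2a\dot b-\dot ab=2\la ac'-(a+\la a')c .
\end{equation}
At a root $\alpha$ of $a$ this reads
\begin{equation}\label{eq:root}
\dot a(\alpha)b(\alpha)=\alpha a'(\alpha)Q(\alpha)\hat c(\alpha).
\end{equation}
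Hence $[\hat c,b]\in\cP_{2g}$ vanishes at the roots of $a$, and so equals $\beta a$.

Bracketing \eqref{eq:whitham} with $b$ gives $[\dot b,b]=\la[c',b]-\frac12\beta(a+\la a')Q$. Evaluating at $0,\infty,\la_j$ gives (1).

If $\beta\neq0$, a common root of $b_1,b_2$ is a root of $a$. By \eqref{eq:root} $\hat c$ vanishes there too, making it a double root of $a$. This proves (2).

Let $b$ be coprime. If $\beta=0$ then $\hat c=0$, since $\hat c$ has lower degree than $b$. Then $\dot a$ vanishes at the roots of $a$ and at $1$, so $\dot a=0$ and $\dot b=0$. Thus $\beta$ determines the vector. For a non-zero vector $\hat c\neq0$, so by \eqref{eq:root} the functional
\[
\psi(h)=\sum_{a(\alpha)=0}\frac{\dot a(\alpha)h(\alpha)}{\alpha a'(\alpha)^2Q(\alpha)},\qquad h\in\cP_{2g},
\]
is non-zero. For $\eta\in\cP_{g-1}$, \eqref{eq:root} gives $\psi(b_k\eta)=\sum_\alpha\hat c_k(\alpha)\eta(\alpha)/a'(\alpha)$, which vanishes by the residue theorem. So $\psi$ is a non-zero multiple of $\xi_b$, and clearly $\psi(a)=0$.

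Lastly $\dot\Theta_{\la\eta'}=-\dot a\eta'\,d\la/(2ay)$ has poles only over the roots of $a$. By reciprocity, $\theta(\eta,\eta')$ is a fixed non-zero multiple of
\[
\sum_\alpha\frac{\dot a(\alpha)\eta(\alpha)\eta'(\alpha)}{\alpha a'(\alpha)^2}=\psi(Q\eta\eta').\qedhere
\]
\end{proof}

\begin{defn}
A point $(a,b)\in X$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $b$ is coprime and $[v_0,v_\infty]\neq0$;
\item[(R2)] $[v_1,v_2]\neq0$;
\item[(R3)] at least one of the following is non-zero:
\begin{align*}
\delta_1&=\la_2[v_0,v_1][v_\infty,v_2]-\la_1[v_0,v_2][v_\infty,v_1],\\
\delta_2&=a_\infty[v_0,v_1][v_0,v_2]+\la_1\la_2a_0[v_\infty,v_1][v_\infty,v_2].
\end{align*}
\end{enumerate}
\end{defn}

Regularity is a Zariski open condition, and depends only on $a$ and the span of $b_1,b_2$. By \eqref{eq:nondeg}, both $\la\xi_b$ and $Q\xi_b$ are nondegenerate at a regular point.

\begin{lem}\label{lem:real}
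Let $(a_t,b_t)$ be a real analytic arc along which $\per$ is constant, with $a_t\in\cH^g$ non-constant and $b_t$ a basis of $\cB_{a_t}$. Then the arc contains a regular point.
\end{lem}

\begin{proof}
By reality $v_\infty=\bar v_0$. Since $b_2(0)/b_1(0)\notin\R$, we have $\Delta:=[v_0,v_\infty]\neq0$.

\emph{Step 1: $\beta\not\equiv0$.} Suppose that $\beta\equiv0$, and let $q_k$ be the odd primitive of $\Theta_{b_k}$ near $P_0$. Then $\dot q_k=c_k/y$, so $\dot q_1dq_2=\dot q_2dq_1$. This says that the expansion of $q_2$ in the local coordinate $1/q_1$ is independent of $t$. The same then holds for the meromorphic functions $h=dq_2/dq_1=b_2/b_1$ and $h_1=dh/dq_1$. So the field $\C(h,h_1)$ is that of a fixed curve $\Sigma'$, and we obtain maps $\Sigma_{a_t}\to\Sigma'$ sending $P_0$ to a fixed point.

The differential $\Theta_{b_1}=dh/h_1$ is pulled back from $\Sigma'$. Its only poles are $P_0$ and $P_\infty$, and $h$ takes different values there. So $P_0$ is alone in its fibre. It is unramified, since the pole has order two. Our maps are therefore isomorphisms.

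The resulting isomorphisms from $\Sigma_{a_t}$ to the initial curve preserve $\Theta_{b_1}$, $\Theta_{b_2}$, $P_0$ and $P_\infty$. They thus act by $\la\mapsto\kappa(t)\la$, with $\kappa$ analytic, and $c=(\dot\kappa/\kappa)b$. If $\kappa$ is not constant then $c(1)=0$ forces $b_t(1)=0$ for all $t$. The initial pair $b$ then vanishes at every $\kappa(t)$, which is absurd. If $\kappa$ is constant then so is $a_t$, contrary to hypothesis.

\emph{Step 2.} Restrict to an interval on which $\beta\neq0$, so that (R1) holds. The vector $v_j$ is a non-zero multiple of a real vector, whilst $v_0$ is not. Hence $[v_0,v_j]\neq0$, and by reality $[v_\infty,v_j]=\la_j^{g+1}\overline{[v_0,v_j]}$. Put
\[
z_j=\frac{[v_0,v_j]}{[v_\infty,v_j]},\qquad
T_j=\frac{\la_ja(\la_j)}{[v_0,v_j][v_\infty,v_j]}=\frac{\la_j^{-g}a(\la_j)}{|[v_0,v_j]|^2}>0 .
\]
By Lemma~\ref{lem:whitham}(1), there are scalars $\epsilon_0,\epsilon_\infty$ with
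\[
\dot v_0=\epsilon_0v_0+\frac{\beta\la_1\la_2a_0}{2\Delta}v_\infty,\qquad
\dot v_\infty=\epsilon_\infty v_\infty+\frac{\beta a_\infty}{2\Delta}v_0 .
\]
Using $[v_0,\dot v_j][v_\infty,v_j]-[v_\infty,\dot v_j][v_0,v_j]=[\dot v_j,v_j]\Delta$, we find
\[
\frac{\dot z_j}{z_j}=\beta\Delta Q'(\la_j)T_j+\epsilon_0-\epsilon_\infty+\frac{\beta}{2\Delta}\Bigl(\frac{\la_1\la_2a_0}{z_j}-a_\infty z_j\Bigr).
\]
Since $Q'(\la_1)=-Q'(\la_2)=\la_1-\la_2$, this gives
\begin{equation}\label{eq:cross}
\frac{d}{dt}\log\frac{z_1}{z_2}=\beta\Delta(\la_1-\la_2)(T_1+T_2)+\frac{\beta(z_2-z_1)}{2\Delta}\Bigl(\frac{\la_1\la_2a_0}{z_1z_2}+a_\infty\Bigr).
\end{equation}

If no point is regular, then by analyticity (R2) or (R3) fails identically. In the first case $z_1=z_2$. In the second, $z_1/z_2=\la_1/\la_2$ and the last bracket in \eqref{eq:cross} vanishes. In both cases the left side and the last term of \eqref{eq:cross} are zero. This contradicts $T_1+T_2>0$.
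\end{proof}

\subsection{The Zariski Closure of a Deformation}

Given $a\in\mathcal A$ and a nondegenerate symmetric form $\theta$ on $\cP_{g-1}$, define a linear map $N_\theta:\cP_{g+1}\to\la\cP_{g-1}$ by $N_\theta h=\la\eta$, where
\begin{equation}\label{eq:N}
\theta(\eta,\eta')=\frac{h(0)\eta'(0)}{a_0}+\frac{h(\infty)\eta'(\infty)}{a_\infty}\qquad\text{for all }\eta'\in\cP_{g-1}.
\end{equation}
The two terms on the right are $-\frac14$ times the residues of $(\int\Theta_h)\Theta_{\la\eta'}$ at $P_0$ and $P_\infty$. So the right side is a fixed multiple of the cup product of $\Theta_h$ with $\Theta_{\la\eta'}$. If we view $\theta$ as a map $H^{1,0}\to H^{0,1}$ by means of the cup product, then $\Theta_{N_\theta h}$ is a fixed multiple of $\theta^{-1}$ applied to the $(0,1)$-part of the class of $\Theta_h$.

We shall use the following result. A connected algebraic group is \emph{sparse} if none of its proper connected complex Lie subgroups is Zariski dense.

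\begin{thm}[{\cite[Theorem A]{BCFN}}]\label{thm:AS}
Let $G$ be sparse, and let $\mathcal F\to V$ be a principal $G$-bundle over a smooth irreducible variety, with a flat algebraic connection whose horizontal leaves are Zariski dense. Let $\tilde L$ be an irreducible analytic subset of a leaf, contained in an irreducible subvariety $Y\subset\mathcal F$. If $\dim Y<\dim\tilde L+\dim G$, then the projection of $\tilde L$ lies in a proper subvariety of $V$.
\end{thm}

\begin{lem}\label{lem:hodge}
Suppose that $\per$ is constant along a non-constant holomorphic disc $L$ in $X$ which contains a regular point. Then there exist $a\in\mathcal A$, a non-empty set $\cU\subset\cP_{g+1}^2$ and a vector space $\fn$ of symmetric forms on $\cP_{g-1}$ such that for every $b\in\cU$:
\begin{enumerate}
\item $(a,b)$ is regular, $\xi_b(a)=0$ and $Q\xi_b\in\fn$;
\item if $\theta\in\fn$ is nondegenerate, then $b+sN_\theta b\in\cU$ for all small $s\in\C$.
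\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the set of smooth, regular points of the Zariski closure of $L$. It is irreducible. After shrinking $L$ we may assume that $L\subset V$, and $L$ is still Zariski dense.

The groups $H^1(\Sigma,D)$ form a variation of mixed Hodge structure of geometric origin over $V$. It is an extension of $H^1(\Sigma)$ by a part $W_0$ of type $(0,0)$ with finite monodromy, and $F^1$ is the space of holomorphic differentials. The classes $[\Theta_{b_k}]$ are algebraic sections of its de Rham bundle.

Let $G$ be the identity component of the Zariski closure of the monodromy group over $V$. It acts trivially on $W_0$. Its image $G'$ in $GL(H^1(\Sigma,\C))$ is semisimple \cite[4.2.9]{Del71}, and the kernel of $G\to G'$ is unipotent. So $G/[G,G]$ is a vector group. A Zariski dense connected Lie subgroup of $G$ contains $[G,G]$, and hence is all of $G$. Thus $G$ is sparse. Write $\fg$ and $\fg'$ for the Lie algebras of $G$ and $G'$.

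\emph{Step 1: local equations for $V$.} Pass to a finite \'etale cover of $V$ on which the monodromy lies in $G$. This does not affect the local statements below. The Gauss--Manin connection has regular singularities, so the Zariski closure of a horizontal leaf in the frame bundle is a principal $G$-bundle $\mathcal F$ \cite{Del70}. Let $\tilde L\subset\mathcal F$ be a horizontal lift of $L$ and $Y$ its Zariski closure. By Theorem~\ref{thm:AS}, $\dim Y\geq\dim G+1$.

In the frames belonging to $\tilde L$, the pair $([\Theta_{b_1}],[\Theta_{b_2}])$ has constant coordinates $v$. This is an algebraic condition, so it holds on $Y$. Hence each fibre of the dominant map $Y\to V$ lies in a coset of the stabiliser of $v$. Writing $O=G\cdot v$, we get
\[
\dim V\geq\dim O+1 .
\]
After removing a proper subvariety from $V$, the map $Y\to V$ is onto. Then $\per(V)\subset O$ in each local flat trivialisation given by $\mathcal F$.

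At $x\in V$, the space $T_xV$ lies in the preimage under $d\per$ of the tangent space to $O$. By Lemma~\ref{lem:whitham}(3) this preimage has dimension at most $\dim O+1$. So the two spaces are equal, and we conclude that
\begin{equation}\label{eq:local}
V=\per^{-1}(O)\text{ near }x,\quad\text{and $T_xV$ contains a non-zero isoperiodic vector.}
\end{equation}

\emph{Step 2: the choice of $a$, $\cU$ and $\fn$.} By Andr\'e's theorem \cite[Theorem 1]{And}, at a very general point $x_0=(a,b_0)$ of $V$ the Mumford--Tate group normalises $G$. So $\fg$ is a sub-mixed Hodge structure of $\mathrm{End}\,H^1(\Sigma_a,D)$, and $\fg'$ is a sub-Hodge structure of $\mathrm{End}\,H^1(\Sigma_a)$. Fix a small neighbourhood $\Omega$ of $x_0$ in $X$, and set
\[
\cU=\{b:(a,b)\in V\cap\Omega\},\qquad\fn=(\fg')^{-1,1}.
\]
We regard elements of $\fn$ as symmetric forms on $H^{1,0}\cong\cP_{g-1}$.

The Higgs field of any tangent vector to $V$ lies in $\fg'$. Indeed, by the theorem of the fixed part \cite{Del71}, the Hodge components of a $G'$-invariant tensor are flat, and so are annihilated by the Higgs field. Being reductive, $G'$ is the stabiliser of its invariant tensors. Assertion (1) now follows from \eqref{eq:local} and Lemma~\ref{lem:whitham}(3).

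\emph{Step 3: proof of (2).} Let $\theta\in\fn$ be nondegenerate. As $\fg'$ is defined over $\R$, the conjugate $\bar\theta$ lies in $(\fg')^{1,-1}$. For $N\in(\fg')^{1,-1}$, the commutator of $\bar\theta\theta-\theta\bar\theta$ with $N$ is $\bar\theta\theta N+N\theta\bar\theta$. By induction, $\bar\theta(\theta\bar\theta)^k\in\fg'$ for all $k\geq0$. The inverse of $\theta\bar\theta$ on $H^{0,1}$ is a polynomial in $\theta\bar\theta$. Hence the map $\theta^{-1}:H^{0,1}\to H^{1,0}$, extended by zero on $H^{1,0}$, lies in $(\fg')^{1,-1}$.

Morphisms of mixed Hodge structures are strict, so $\theta^{-1}$ lifts to some $N\in F^1\fg$. This $N$ maps $H^1(\Sigma,D;\C)$ into $F^1$ and annihilates $F^1$ and $W_0$. After rescaling $N$, we therefore have $N[\Theta_h]=[\Theta_{N_\theta h}]$ for all $h\in\cP_{g+1}$. Since $N^2=0$, we have $1+sN\in G$, and so
\[
\per(a,b+sN_\theta b)=(1+sN)\per(a,b)\in O .
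\]
By \eqref{eq:local}, $b+sN_\theta b\in\cU$ for small $s$.
\end{proof}

\begin{lem}\label{lem:none}
There are no $a$, $\cU$, $\fn$ with properties (1) and (2) of Lemma~\ref{lem:hodge}.
\end{lem}

\begin{proof}
Suppose that there are. As $N_\theta$ is linear, we are free to change the basis of $\mathrm{span}(b_1,b_2)$. If $p\in\cP_g^2$ is coprime, with $e=p(0)$ and $e'=p(\infty)$, then \eqref{eq:bez} and \eqref{eq:N} give
\begin{equation}\label{eq:Np}
N_{\xi_p}h=\frac{h(0)}{a_0}[p,e]-\la\frac{h(\infty)}{a_\infty}[p,e'] .
\end{equation}

\emph{Step 1: there is $b\in\cU$ with $\la\xi_b\in\fn$.} Take any $b\in\cU$. By (R2) we may replace it by the basis $[b,v_j]=(\la-\la_j)p_j$, $j=1,2$. Here $p\in\cP_g^2$ is coprime, and
\[
e_j=-[v_0,v_j]/\la_j,\qquad e'_j=[v_\infty,v_j].
\]
The functional $Q\xi_b$ is non-zero and annihilates $p_1\cP_{g-2}+p_2\cP_{g-2}$. So it is a non-zero multiple of $\xi_p$, and $\xi_p\in\fn$. Thus $b^s=b+sN_{\xi_p}b$ lies in $\cU$ for small $s$.

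Put $\Lambda=\mathrm{diag}(\la_1,\la_2)$. In the new basis $b(0)=-\Lambda e$ and $b(\infty)=e'$. By \eqref{eq:Np}, $b^s=M_sp$, where $M_s$ is the matrix with entries in $\cP_1$ given by
\[
M_su=(\la-\Lambda)u-\frac{s}{a_0}[u,e]\,\Lambda e-\frac{s\la}{a_\infty}[u,e']\,e' .
\]
Expanding the determinant gives $\det M_s=Q+\la(m_1s+m_2s^2)$, with
\[
m_1=(\la_2-\la_1)\Bigl(\frac{e_1e_2}{a_0}+\frac{e_1'e_2'}{a_\infty}\Bigr),\qquad
m_2=\frac{[\Lambda e,e']\,[e,e']}{a_0a_\infty}.
\]
By (R1), $[\Lambda e,e']\neq0$. So $m_1$ and $m_2$ are non-zero multiples of $\delta_2$ and $\delta_1$ respectively. By (R3), $m_1s+m_2s^2\neq0$ for small $s\neq0$.

Now $(\det M_s)p=\mathrm{adj}(M_s)b^s$. Hence $(\det M_s)\xi_{b^s}$ annihilates $p_1\cP_{g-2}+p_2\cP_{g-2}$, so it is a multiple of $\xi_p$ and lies in $\fn$. Since $Q\xi_{b^s}\in\fn$ as well, subtracting gives $\la\xi_{b^s}\in\fn$.

\emph{Step 2.} Take $b\in\cU$ with $\la\xi_b\in\fn$. By (R1) we may assume that $b=(p_1,\la p_2)$, where now $p\in\cP_g^2$ is coprime and $p_1(0)=p_2(\infty)=1$. As before, $\la\xi_b$ is a non-zero multiple of $\xi_p$, so $\xi_p\in\fn$. Put $k=p_2(0)$ and $k'=p_1(\infty)$. By \eqref{eq:Np}, $b^s=b+sN_{\xi_p}b$ equals $(p_1^s,\la p_2^s)$, where
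\[
p_1^s=p_1+\frac{s}{a_0}(kp_1-p_2),\qquad p_2^s=p_2+\frac{s}{a_\infty}(k'p_2-p_1).
\]
Note that $p_1^s(0)=p_2^s(\infty)=1$.

For small $s$, the solutions $(U_1,U_2)\in\cP_g^2$ of $a=U_1p_1^s+U_2p_2^s$ differ by multiples of $(p_2^s,-p_1^s)$. So the number $U_1(\infty)+U_2(0)$ is the same for all of them. The condition $\xi_{b^s}(a)=0$ says that some solution has $U_1(\infty)=U_2(0)=0$. Hence this number vanishes for all small $s$.

Take such a solution for $s=0$. Then $U_1(0)=a_0$ and $U_2(\infty)=a_\infty$. If $d(s)$ is the determinant of the constant matrix taking $p$ to $p^s$, then a solution for general $s$ is given by
\[
d(s)U_1^s=\Bigl(1+\frac{sk'}{a_\infty}\Bigr)U_1+\frac{s}{a_\infty}U_2,\qquad
d(s)U_2^s=\frac{s}{a_0}U_1+\Bigl(1+\frac{sk}{a_0}\Bigr)U_2 .
\]
Therefore $d(s)\bigl(U_1^s(\infty)+U_2^s(0)\bigr)=2s$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
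If a fibre of $\phi$ is not discrete, then by the curve selection lemma it contains a non-constant real analytic arc $a_t$. Choose bases $b_t$ of $\cB_{a_t}$ with $\per(a_t,b_t)$ constant. By Lemma~\ref{lem:real} this arc contains a regular point. It extends near that point to a holomorphic disc along which $\per$ is constant. Lemmata~\ref{lem:hodge} and \ref{lem:none} now contradict one another.
\end{proof}

\subsection{Tori of Bounded Area}\label{sec:area}

Let $H=0$, and let $f:\C/(\Z+\tau\Z)\to S^3$ be a conformal minimal immersion of area at most $A$, with periodic pair $(a,b)$. By (M4) we may fix $g\geq0$. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $g$ and $A$. We arrange that $|\Re\tau|\leq\frac12$, $|\tau|\geq1$ and $m:=\Im\tau>0$. Then $m\geq\sqrt3/2$, and the non-zero elements of $\Z+\tau\Z$ have modulus at least one.

Let $\Sigma^+$ be the part of $\Sigma$ over the closed unit disc, and put
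\[
q_k=\frac{\log\mu_k}{2\pi i},\qquad F=q_2-\tau q_1,\qquad\omega=dF .
\]
The periods of $\omega$ lie in $\Z+\tau\Z$, and its pole at $P_0$ cancels. So $F$ is a non-constant holomorphic map $\Sigma^+\to\C/(\Z+\tau\Z)$. A \emph{flat disc of radius $S$} is an open subset of $\Sigma^+$ which a primitive of $\omega$ maps bijectively onto a Euclidean disc of radius $S$.

\begin{lem}\label{lem:flat}
We have $\int_{\Sigma^+}|\omega|^2\lesssim m$, and every flat disc has radius $S\lesssim1$.
\end{lem}

\begin{proof}
The function $\chi=\Im q_2-\bar\tau\Im q_1$ is single-valued on $\Sigma^+-\{P_0\}$ and vanishes on $\partial\Sigma^+$. Locally $2i\chi=2im\,q_1+F-\bar F$, so $d(\chi\omega)=-\frac i2\omega\wedge\bar\omega$. Stokes' theorem and (M2) give
\[
\int_{\Sigma^+}|\omega|^2=2\pi m\,|\Res_{P_0}q_1\,dq_2|\lesssim m .
\]
In particular $S^2\lesssim m$, so we may assume that $m$ is large.

We next find a short horizontal circle in the torus, by the usual neck estimate for harmonic maps (cf.\ \cite{Par}). Let $x+it$ be the coordinate on $\C$. By the pigeonhole principle, some horizontal cylinder of height $\gtrsim m$ has energy below a small absolute constant. By $\varepsilon$-regularity \cite{SU}, $|f_x|\leq1$ on a slightly shorter cylinder.

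There we put $E(t)=\int_0^1|f_x|^2dx$. Since $|f_{xx}+f_{tt}|=2|f_x|^2$, integration by parts and the Poincar\'e inequality give
\[
E''\geq\int_0^1|f_{xx}|^2dx-\int_0^1|f_{xx}+f_{tt}|^2dx\geq(4\pi^2-4)E .
\]
So on the middle circle $E$ is exponentially small in $m$. The image of this circle therefore has length $\lesssim1/m$.

By (M1), $|\mu_1-1|\lesssim1/m$ on $\partial\Sigma^+$. There $q_1$ and $q_2$ are real, so $\Im F=-mq_1$. Hence the harmonic map $u=\Im F:\Sigma^+\to\R/m\Z$ sends $\partial\Sigma^+$ into an arc $I=[-\delta,\delta]$ with $\delta\lesssim1$.

For a regular value $t\notin I$, the level set $u^{-1}(t)$ is a union of closed curves. Its length in the metric $|\omega|$ is $\int_{u^{-1}(t)}\Re\omega$. By Stokes' theorem this is a constant $\ell$, independent of $t$. The coarea formula gives $\ell(m-2\delta)\lesssim m$, so $\ell\lesssim1$. A flat disc of radius $S>4\delta$ has a horizontal chord of length at least $S$ at a regular height outside $I$. So $S\leq\max(4\delta,\ell)\lesssim1$.
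\end{proof}

\begin{lem}\label{lem:segment}
Let $\gamma$ be a lift to $\Sigma^+$ of a straight segment which avoids the roots of $\la a$. Then $\Re\int_\gamma\omega=O(1)$ and $\Im\int_\gamma\omega=O(m)$.
\end{lem}

\begin{proof}
Write $\omega=K\prod_z(\la-z)^{\nu_z}d\la$. Here $z$ runs over the roots of $\la a$, with $\nu_z=-\frac12$, and over the finite roots of $(b_2-\tau b_1)/\la$, listed with multiplicity and with $\nu_z=1$. There are at most $3g+1$ factors. For a root $c$ of $\la a$ in the unit disc and $0<r\leq1$, put
\[
w_c(r)=|K|\,r\prod_z\max(r,|z-c|)^{\nu_z}.
\]
This function is piecewise monomial in $r$, with $O(1)$ pieces and bounded exponents in $\frac12\Z$. The exponent near $r=0$ is non-zero.

The part of the annulus $r/2<|\la-c|<r$ inside the unit disc contains a disc of radius $\asymp r$ at distance $\gtrsim r$ from every $z$. On it $|\omega/d\la|\asymp w_c(r)/r$. After shrinking it by a fixed factor, $\omega/d\la$ is within ten per cent of a constant. So its lift contains a flat disc of radius $\asymp w_c(r)$. Applying Lemma~\ref{lem:flat}, and summing over dyadic $r$, we obtain
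\begin{equation}\label{eq:w}
w_c(r)\lesssim1,\qquad\int_0^1w_c(r)^2\,\frac{dr}r\lesssim m .
\end{equation}

Conversely, let $|\la|\leq1$, let $c$ be the root of $\la a$ nearest to $\la$, and put $r=|\la-c|$. By the symmetry of the roots we may take $c$ in the unit disc, and $r\leq1$. For every $z$ we have $|\la-z|\leq2\max(r,|z-c|)$. For the roots of $\la a$ we also have $|\la-z|\geq\frac12\max(r,|z-c|)$. Hence $|\omega/d\la|\lesssim w_c(r)/r$.

Cut the segment into $O(1)$ pieces, on each of which $c$ is fixed, $r$ is monotone, and $r$ stays in an interval $[r_1,r_2]$ between consecutive members of $\{|z-c|\}\cup\{1\}$. On such a straight piece, for any function $w\geq0$,
\begin{equation}\label{eq:line}
\int w(r)\frac{|d\la|}{r}\lesssim\sup w+\int_{r_1}^{r_2}w(r)\frac{dr}r .
\end{equation}
By \eqref{eq:w}, the piece contributes $O(1)$ to $\int_\gamma\omega$ unless $w_c$ is constant on $[r_1,r_2]$ and $r_2/r_1$ exceeds a large constant.

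In the remaining case $\omega$ is single-valued over the annulus $r_1<|\la-c|<r_2$. Its product formula gives, for $2r_1\leq r\leq r_2/2$,
\[
\omega=\kappa\Bigl(1+O\Bigl(\frac{r_1}r+\frac r{r_2}\Bigr)\Bigr)\frac{d\la}{\la-c},\qquad|\kappa|\asymp w_c\lesssim1 .
\]
Here we may take $2\pi i\kappa$ to be the period of $\omega$ around the annulus, as one sees by integrating over $r=\sqrt{r_1r_2}$. This period is a non-zero element of $\Z+\tau\Z$. So $w_c\gtrsim1$, and $\log(r_2/r_1)\lesssim m$ by \eqref{eq:w}.

By \eqref{eq:line}, the error term and the two ends of the annulus contribute $O(1)$. The piece therefore contributes $\kappa T+O(1)$, where $T$ is real and $|T|\lesssim m$. If $2\pi i\kappa$ is real then $\kappa T$ is imaginary. If not, then $m\leq|2\pi\kappa|\lesssim1$. In either case the stated bounds hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Call a path in $\Sigma^+$ \emph{short} if it lifts a broken line of at most three segments which starts at $1$, ends at $\pm1$ and avoids the roots of $\la a$. Along a short path $\int\omega=n_2-\tau n_1$, where $n_k=\int dq_k\in\Z$. By Lemma~\ref{lem:segment}, first $n_1$ and then $n_2$ is bounded by a constant $C=C(g,A)$.

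Let $Z$ be the set of pairs $(a,b)$ such that $a\in\cH^g$, $b_1$ and $b_2$ are real, $[v_0,v_\infty]\neq0$, and along every short path
\[
\frac1{2\pi i}\int\Theta_{b_k}\in\Z\cap[-C,C],\qquad k=1,2.
\]
We have just seen that $Z$ contains the pair belonging to $f$.

Every polygon based at $1$ is a product of triangles based at $1$, and $D$ meets every component of $\partial\Sigma^+$. So the short paths and their images under $\rho$ generate $H_1(\Sigma,D;\Z)$. Hence every element of $Z$ is periodic, and $Z$ is countable by Theorem~\ref{thm:rigid}.

On the other hand, the integrand along a short path is a semialgebraic function of $a$, $b$, the vertices and the path parameter. Parametric integrals of semialgebraic functions are definable in the structure $\R_{\mathrm{an},\exp}$ \cite{CLR,CM}, which is o-minimal \cite{DM}. So $Z$ is definable. A countable set which is definable in an o-minimal structure is finite. Thus there are finitely many pairs $(a,b)$, and each determines $\tau$ and, by (M2), the area.

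It remains to see that a pair $(a,b)$ comes from only finitely many singular spectral curves $\tilde y^2=\tilde a(\la)$. The pair determines $\mu_1$ and $\mu_2$. By (M3), $\mu_k-\mu_k^{-1}$ is $\tilde y$ times a holomorphic function of $\la\in\C^*$. So $\tilde a$ divides $(\mu_k-\mu_k^{-1})^2$ on $\C^*$ for $k=1,2$. The roots of $\tilde a$ in the closed unit disc therefore lie under the preimage by $F$ of the $2$-torsion points, which is a finite set. Their multiplicities are bounded by the orders of vanishing of $(\mu_1-\mu_1^{-1})^2$. This leaves finitely many possibilities for $\tilde a$, up to scale.
\end{proof}

\end{document}
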